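\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathrm{S}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Cstar}{\mathrm{C}^{*}}
\newcommand{\Ltwo}{\mathrm{L}^{2}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\clm}{c}

\title{Width and Index Theory on Closed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

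\begin{document}
\maketitle

\begin{abstract}
In this note, we give a short proof of Zeidler's quantitative codimension one
obstruction, which contains Gromov's band width conjecture and a conjecture of
Rosenberg and Stolz for spin manifolds of non-zero Rosenberg index. Every
differential operator in the proof lives on a closed manifold. We compare two
flat bundles which differ by a holonomy across the given hypersurface. Their
Dirac operators have different indices, whereas a Lichnerowicz estimate shows
that the indices would agree if the theorem failed. Neither the Callias index
theorem nor boundary value problems are needed.
\end{abstract}

\section{Introduction}

One of the metric inequalities by which Gromov seeks to understand lower scalar
curvature bounds limits the distance between the two ends of a cylinder.

\begin{Conjecture}[{\cite[Section~11.12, Conjecture~C]{Gromov}}]\label{conj:width}
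Suppose that the closed $(n-1)$-manifold $M$, where $n\neq 5$, carries no metric
of positive scalar curvature. If a metric on $M\times[-1,1]$ has
$\scal\geq n(n-1)$, then the distance from $M\times\{-1\}$ to $M\times\{1\}$ is
at most $2\pi/n$.
\end{Conjecture}

An older conjecture of Rosenberg and Stolz concerns the infinite cylinder.

\begin{Conjecture}[{\cite[Section~7]{RS}}]\label{conj:complete}
For $M$ as above, no complete metric on $M\times\R$ has positive scalar
curvature.
\end{Conjecture}

The Dirac operator approach to such questions began with Gromov and
Lawson~\cite{GL}. For spin manifolds $M$ of non-zero Rosenberg index,
Conjecture~\ref{conj:complete} was proved by Cecchini~\cite{CecchiniCallias}.
For the same manifolds, Conjecture~\ref{conj:width} was proved by
Zeidler~\cite{ZeidlerBand} with a larger constant and by
Cecchini~\cite{CecchiniNeck} with the sharp one. Zeidler~\cite{ZeidlerWidth} then
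derived both results from a single inequality, Theorem~\ref{thm:main} below.
His argument uses a Callias-type operator on a complete non-compact manifold. It
therefore depends on the self-adjointness and Fredholm theory of such operators
over $\Cstar$-algebras, and on the Callias index theorem, which identifies their
index with that of a hypersurface (see \cite{Higson,Bunke} and
\cite[Appendix~A]{ZeidlerBand}). Other approaches to width estimates use
quantitative K-theory~\cite{GXY,HW} or local boundary conditions~\cite{CZ}. The
latter was recently extended to the Rosenberg index by Tony~\cite{Tony}, whose
index formula is again deduced from the Callias index theorem.

The purpose of this note is to prove Zeidler's inequality using only the basic
index theory of closed manifolds.

\begin{Theorem}[{Zeidler \cite[Theorem~1.4]{ZeidlerWidth}}]\label{thm:main}
Let $(X,g)$ be a complete connected Riemannian spin $n$-manifold without
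boundary. Let $M\subset X$ be a closed connected hypersurface with trivial normal
bundle such that $\pi_1M\to\pi_1X$ is injective and
$\alpha(M)\neq0\in\KO_{n-1}(\Cstar\pi_1M)$. If $0<d<2\pi/n$ and
$\scal_g\geq n(n-1)$ on $\{p\in X\mid\dist(p,M)\leq d/2\}$, then
\begin{equation}\label{eq:main}
 \inf\scal_g\leq-n(n-1)\tan^2\Bigl(\frac{nd}{4}\Bigr).
\end{equation}
\end{Theorem}

Here $\Cstar\pi_1M$ may be the maximal or the reduced real group
$\Cstar$-algebra. Both sides of \eqref{eq:main} vanish for $n=1$, so we assume
$n\geq2$ throughout. We also recover the known cases of the two conjectures.

\begin{Corollary}[{\cite[Corollary~1.5]{ZeidlerWidth}}]\label{cor:main}
Conjectures~\ref{conj:width} and~\ref{conj:complete} hold, in every dimension,
for closed connected spin manifolds $M$ with $\alpha(M)\neq0$. In the former, the
distance is strictly less than $2\pi/n$.
\end{Corollary}

The proof has three steps. \emph{Firstly}, two flat bundles on a closed spin
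manifold have the same index if they are isomorphic wherever a suitable potential
is non-zero (Proposition~\ref{prop:vanishing}). \emph{Secondly}, cutting a flat
bundle along $M$ and regluing it by the generator of $\Cstar\Z$ changes its index
whenever the index of $M$ is non-zero (Proposition~\ref{prop:twist}).
\emph{Finally}, if \eqref{eq:main} fails, there is an explicit potential which
vanishes only on $M$ and blows up at a finite distance. We may then close up the
manifold beyond that distance with an arbitrary metric, because the potential
absorbs any curvature that this creates.

The individual devices are known. Coupling two twisted Dirac operators by an
off-diagonal potential is the method of Cecchini's long neck
principle~\cite{CecchiniNeck}, see also~\cite{CZ}; this is the closest earlier
work, although bands are treated there by a separate Callias index theorem. The
tangent potential and the use of Friedrich's inequality are taken from
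\cite{CecchiniNeck,ZeidlerBand,ZeidlerWidth}. The second step is a case of the
relative index theorem~\cite{GL}, and we prove it with Bunke's
rotation~\cite{Bunke}, which on closed manifolds reduces it to a bounded
perturbation. Twisting by a family of flat line bundles goes back to
Lusztig~\cite{Lusztig}. Compare also \cite{ZeidlerFiber} for the relation between
the Rosenberg indices of a closed manifold and a hypersurface, and \cite{Shi} for
spectral flow in width estimates. Our contribution is to combine these devices so
that the analysis on non-compact manifolds, the Callias index theorem and the
smoothing of the distance function all drop out.

\section{The Rosenberg index}\label{sec:index}

In this section, we fix notation and state the standard facts that we use. They
can be found in \cite{MF,Rosenberg,Ebert,HPS} for the analysis and in
\cite{BJ,Kasparov,Schroeder} for the K-theory.

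Let $A$ be a separable unital real $\Cstar$-algebra. A \emph{flat $A$-bundle} is
a bundle of finitely generated projective Hilbert $A$-modules with a flat metric
connection. An \emph{isomorphism} of flat bundles is a parallel unitary. Let $Y$
be a closed Riemannian spin $n$-manifold with graded $\Cl_n$-linear spinor bundle
$S$, and let $E\to Y$ be a flat $A$-bundle. The twisted Dirac operator $D_{Y,E}$
acts on the Hilbert $\Cl_n\otimes A$-module $\Ltwo(Y,S\otimes E)$ and satisfies
the Schr\"odinger--Lichnerowicz formula $D_{Y,E}^2=\nabla^*\nabla+\scal/4$. We
denote its index by
\[
 \ind(Y,E)\in\KO_n(A).
\]
The Rosenberg index of a closed connected spin manifold $M$ is
$\alpha(M)=\ind(M,\mathcal L_M)$, where
$\mathcal L_M=\widetilde M\times_{\pi_1M}\Cstar\pi_1M$ is the Mishchenko bundle.

The \emph{opposite} of a Dirac operator is obtained by reversing its sign and the
grading. Let $D$ be a finite direct sum of operators $D_{Y,E}$ and their
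opposites, and let $\Phi$ be a bounded, odd, self-adjoint module operator. Then
the closure of $D+\Phi$ is self-adjoint and regular with compact resolvent, and
its index has the following properties.

\begin{itemize}
\item[(I1)] It is independent of $\Phi$ and of the Riemannian metrics, invariant
under conjugation by even unitaries, additive under direct sums, and changes sign
on passing to the opposite.
\item[(I2)] It vanishes if there is $\delta>0$ with
$\langle(D+\Phi)\psi,(D+\Phi)\psi\rangle\geq\delta\langle\psi,\psi\rangle$ for
all smooth $\psi$, since the operator is then invertible.
\item[(I3)] For flat bundles $E\to M$ and $L\to\Sph^1$, we have
$\ind(M\times\Sph^1,E\boxtimes L)=\ind(M,E)\times\ind(\Sph^1,L)$, where $\times$
is the exterior product in K-theory.
\end{itemize}

We need one computation on the circle, with either spin structure. Let $z$ be the
unitary generator of the real algebra $\Cstar\Z$. Let $L_0\to\Sph^1$ be the
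trivial flat bundle with fiber $\Cstar\Z$, and let $L_1$ be obtained by cutting
$L_0$ at a point and regluing by $z$. Set
\[
 \beta=\ind(\Sph^1,L_1)-\ind(\Sph^1,L_0)\in\KO_1(\Cstar\Z).
\]
The following is a familiar form of Bott periodicity.

\begin{Lemma}\label{lem:circle}
The map $\KO_{n-1}(A)\to\KO_n(A\otimes\Cstar\Z)$, $\xi\mapsto\xi\times\beta$, is
injective.
\end{Lemma}

\begin{proof}
The real Toeplitz extension $0\to\mathbb K\to\mathcal T\to\Cstar\Z\to0$ is
semisplit. It therefore yields boundary maps
$\partial\colon\KO_n(A\otimes\Cstar\Z)\to\KO_{n-1}(A)$ which are compatible with
exterior products, so $\partial(\xi\times\beta)=\pm\,\xi\times\partial\beta$. It
suffices to show that $\partial\beta=\pm1\in\KO_0(\R)=\Z$, and this can be
checked after complexification. Then $\Cstar\Z$ becomes the algebra of continuous
functions on the unit circle $\{z=e^{i\theta}\}$, and $\partial$ sends the class
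of a loop of self-adjoint Fredholm operators to its spectral flow, up to sign
\cite[Section~7]{APS}. The loop defined by $L_0$ is constant. The loop defined by
$L_1$ is $-i\,\dd/\dd t$ on $\R/\Z$ with holonomy $e^{i\theta}$. Up to a fixed
shift and sign, its eigenvalues are $\theta+2\pi k$ with $k\in\Z$, each of them
simple. Its spectral flow is therefore $\pm1$.
\end{proof}

\section{Flat bundles and codimension one obstructions}\label{sec:proof}

In this section, we prove Theorem~\ref{thm:main}. On any Riemannian $n$-manifold,
we write
\[
 \kappa=\frac{n}{4(n-1)}\,\scal .
\]
Let $Y$ be a closed Riemannian spin $n$-manifold. We start with a relative
version of the Lichnerowicz vanishing theorem.

\begin{Proposition}\label{prop:vanishing}
Let $f\colon Y\to[0,\infty)$ be a Lipschitz function such that, for some
$\delta>0$,
\begin{equation}\label{eq:potential}
 \kappa+f^2-|\dd f|\geq\delta\qquad\text{almost everywhere.}
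\end{equation}
If two flat $A$-bundles $E_0$, $E_1$ on $Y$ are isomorphic over $\{f>0\}$, then
$\ind(Y,E_1)=\ind(Y,E_0)$.
\end{Proposition}

\begin{proof}
Replacing $f$ by $\max(f-\eta,0)$ for a small $\eta>0$ preserves
\eqref{eq:potential} with a smaller $\delta$. So we may assume that an
isomorphism $u\colon E_1\to E_0$ is defined near the support of $f$. On
$(S\otimes E_1)\oplus(S\otimes E_0)$, with the grading of the second summand
reversed, consider
\[
 D=\begin{pmatrix}D_{Y,E_1}&0\\0&-D_{Y,E_0}\end{pmatrix},\qquad
 \sigma=\begin{pmatrix}0&u^*\\u&0\end{pmatrix},\qquad B=D+f\sigma .
\]
By (I1), the index of $B$ is $\ind(Y,E_1)-\ind(Y,E_0)$.

Let $\psi$ be a smooth section. We write $|\psi|^2=\langle\psi,\psi\rangle$ for
the pointwise inner product, and all inequalities below hold in $\Cl_n\otimes A$.
Where it is defined, $\sigma$ is a parallel self-adjoint involution which
anticommutes with the Clifford multiplication $\clm$ of $D$. Hence
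$D(f\sigma\psi)+f\sigma D\psi=\clm(\dd f)\sigma\psi$, and $\clm(\dd f)\sigma$ is
self-adjoint with square $|\dd f|^2$. We may integrate by parts, because $f$ is
an $\mathrm H^1$-limit of smooth functions supported in the domain of $\sigma$.
This gives
\[
 \int_Y|B\psi|^2
 =\int_Y\Bigl(|D\psi|^2+f^2|\psi|^2+\langle\clm(\dd f)\sigma\psi,\psi\rangle\Bigr)
 \geq\int_Y|D\psi|^2+\int_Y\bigl(f^2-|\dd f|\bigr)|\psi|^2 .
\]
Next we recall Friedrich's estimate~\cite{Friedrich}. For an orthonormal frame
$(e_i)$ and $v_i=\clm(e_i)\nabla_{e_i}\psi$, we have
$n|\nabla\psi|^2-|D\psi|^2=\sum_{i<j}|v_i-v_j|^2\geq0$. The
Schr\"odinger--Lichnerowicz formula thus yields
\[
 \int_Y|D\psi|^2\geq\frac1n\int_Y|D\psi|^2+\int_Y\frac{\scal}{4}|\psi|^2,
 \qquad\text{that is,}\qquad
 \int_Y|D\psi|^2\geq\int_Y\kappa|\psi|^2 .
\]
Together with \eqref{eq:potential}, this shows
$\int_Y|B\psi|^2\geq\delta\int_Y|\psi|^2$. By (I2), the index of $B$ vanishes.
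\end{proof}

We now construct the pair of bundles to which this will be applied. Let
$E\to Y$ be a flat $A$-bundle. Let $M\subset Y$ be a closed hypersurface with
trivial normal bundle and the induced spin structure, and let $U=M\times(-1,1)$
be the interior of a closed tubular neighborhood. Define flat
$(A\otimes\Cstar\Z)$-bundles on $Y$ by
\begin{equation}\label{eq:pair}
 E_0=E\otimes\Cstar\Z,\qquad
 E_1=\bigl(E_0\text{ cut along $M$ and reglued by $z$}\bigr).
\end{equation}
That is, $E_1$ is glued from $E_0|_{Y\setminus M}$ and $E_0|_U$, using the
identity over $M\times(-1,0)$ and multiplication by $z$ over $M\times(0,1)$. By
construction, there is an isomorphism $u\colon E_1\to E_0$ over $Y\setminus M$.

\begin{Proposition}\label{prop:twist}
We have $\ind(Y,E_1)-\ind(Y,E_0)=\ind(M,E|_M)\times\beta$. In particular, the two
indices differ if $\ind(M,E|_M)\neq0$.
\end{Proposition}

\begin{proof}
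Regard $U$ also as a subset of $N=M\times\Sph^1$, and give $N$ a metric which
agrees with that of $Y$ on $U$. Applying \eqref{eq:pair} to the pullback of
$E|_M$ to $N$ yields the bundles $F_i=E|_M\boxtimes L_i$ and an isomorphism
$u\colon F_1\to F_0$ over $N\setminus M$. Over $U$, parallel transport along the
intervals identifies $E_i$ with $F_i$, compatibly with $u$.

Choose a smooth compactly supported function $\vartheta\colon U\to[0,\pi/2]$
which equals $\pi/2$ near $M$, and extend it by zero to both $Y$ and $N$. Put
$a=\sin\vartheta$ and $b=\cos\vartheta$. Since $a$ is supported in $U$ and $b$
vanishes near $M$, the matrix
\[
 T=\begin{pmatrix}bu&-a\\a&bu^*\end{pmatrix}\colon\
 \begin{matrix}\Ltwo(Y,S\otimes E_1)\\\oplus\\\Ltwo(N,S\otimes F_0)\end{matrix}
 \ \longrightarrow\
 \begin{matrix}\Ltwo(Y,S\otimes E_0)\\\oplus\\\Ltwo(N,S\otimes F_1)\end{matrix}
\]
is well defined. It is an even unitary because $a^2+b^2=1$, and both $T$ and
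$T^*$ preserve smooth sections. As $u$ is parallel,
\[
 (D_{Y,E_0}\oplus D_{N,F_1})\,T-T\,(D_{Y,E_1}\oplus D_{N,F_0})
 =\begin{pmatrix}\clm(\dd b)u&-\clm(\dd a)\\\clm(\dd a)&\clm(\dd b)u^*\end{pmatrix},
\]
which is bounded. By (I1), the two direct sums have the same index. Hence, by
(I3),
\[
 \ind(Y,E_1)-\ind(Y,E_0)=\ind(N,F_1)-\ind(N,F_0)=\ind(M,E|_M)\times\beta .
\]
The last assertion follows from Lemma~\ref{lem:circle}.
\end{proof}

It remains to choose the closed manifold and the potential. We do this for
arbitrary flat coefficients.

\begin{Theorem}\label{thm:flat}
Let $(W,g)$ be a complete connected Riemannian spin $n$-manifold and $E\to W$ a
flat $A$-bundle. Let $M\subset W$ be a closed hypersurface with trivial normal
bundle such that $\ind(M,E|_M)\neq0$, and set $\rho=\dist(\,\cdot\,,M)$. If
$0<d<2\pi/n$ and $\scal_g\geq n(n-1)$ on $\{\rho\leq d/2\}$, then \eqref{eq:main}
holds.
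\end{Theorem}

\begin{proof}
By hypothesis, $\kappa\geq n^2/4$ on $\{\rho\leq d/2\}$. Suppose that
\eqref{eq:main} fails, that is,
$\inf_W\kappa>-\bigl(\frac n2\tan\frac{nd}4\bigr)^2$. For $0<r<n/2$ close to
$n/2$ and $0<\varepsilon<1$ close to $0$, the number $\lambda=r\tan(rd/2)$ then
satisfies
\[
 \delta:=\min\Bigl\{\frac{n^2}{4}-r^2,\ \inf_W\kappa+(1-\varepsilon)\lambda^2\Bigr\}>0 .
\]
Put $R=d/2+1/(\varepsilon\lambda)$ and
\[
 h(t)=\begin{cases}
  r\tan(rt)&\text{for }0\leq t\leq d/2,\\[2pt]
  \dfrac{1}{\varepsilon(R-t)}&\text{for }d/2<t<R.
 \end{cases}
\]
This function is continuous and increasing, and $h(t)\to\infty$ as $t\to R$. On
the first interval $h^2-h'=-r^2$, where $h'(d/2)$ denotes the left derivative,
which is the larger of the two one-sided derivatives. On the second interval
$h^2-h'=(1-\varepsilon)h^2\geq(1-\varepsilon)\lambda^2$. Hence
\begin{equation}\label{eq:h}
 \kappa+h(\rho)^2-h'(\rho)\geq\delta\qquad\text{on }\{\rho<R\}.
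\end{equation}

By completeness, $K=\{\rho\leq R\}$ is compact. Let $V\subset W$ be a compact
codimension zero submanifold containing $K$ in its interior, and let $Y\supset V$
be its double. This is a closed spin manifold, and $E|_V$ extends to a flat
bundle on $Y$ by pulling back along the folding map $Y\to V$. Give $Y$ any metric
which agrees with $g$ near $K$. Then choose $\Lambda>0$ with
$\min_Y\kappa+\Lambda^2\geq\delta$, and define
\[
 f=\min\bigl(h(\rho),\Lambda\bigr)\ \text{ on }\{\rho<R\}\subset V,\qquad
 f=\Lambda\ \text{ on the rest of }Y .
\]
Since $h$ blows up at $R$, the function $f$ equals $\Lambda$ outside a compact
subset of $\{\rho<R\}$. So it is Lipschitz, and its zero set is $M$. Consider a
point at which $f$ is differentiable. If $f<\Lambda$ there, then
$|\dd f|\leq h'(\rho)$ because $\rho$ is $1$-Lipschitz, and the inequality in
\eqref{eq:potential} follows from \eqref{eq:h}. If $f=\Lambda$, then the point is
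a maximum, so $\dd f=0$ and the inequality follows from the choice of $\Lambda$.

The bundles \eqref{eq:pair} are isomorphic over $Y\setminus M=\{f>0\}$. By
Proposition~\ref{prop:vanishing} they have the same index, which contradicts
Proposition~\ref{prop:twist}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W\to X$ be the connected Riemannian covering which corresponds to the
subgroup $\pi_1M\subseteq\pi_1X$. Then $W$ is complete and spin, and $M$ lifts to
a hypersurface in $W$ whose inclusion is an isomorphism on fundamental groups.
The Mishchenko bundle $E=\mathcal L_W$ therefore restricts to $\mathcal L_M$, so
$\ind(M,E|_M)=\alpha(M)\neq0$. The covering maps the $d/2$-neighborhood of the
lift into that of $M$, and the scalar curvatures of $W$ and $X$ have the same
infimum. Now apply Theorem~\ref{thm:flat}.
\end{proof}

\section{Bands and generalizations}\label{sec:bands}

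In this section, we prove Corollary~\ref{cor:main} and the version of
Theorem~\ref{thm:flat} for level sets. Both use the fact that the cut in
\eqref{eq:pair} can be moved.

\begin{Remark}\label{rem:move}
Let $Z\subset Y\setminus M$ be compact. Let $\Omega\subset Y\setminus(M\cup Z)$
be an open set with boundary in $M\cup Z$ which, near $M$, coincides with one
side of $M$. Multiplying $u$ by the appropriate one of $z^{\pm1}$ on $\Omega$
cancels its jump across $M$. Thus $E_0$ and $E_1$ are also isomorphic over
$Y\setminus Z$.
\end{Remark}

\subsection{Cylinders}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Suppose that $M\times\R$ has a complete metric of positive scalar curvature.
After rescaling, $\scal\geq n(n-1)$ near $M\times\{0\}$. Theorem~\ref{thm:main}
with a small $d>0$ gives $\inf\scal<0$, which is absurd.

Next, suppose that $V=M\times[-1,1]$ has a metric with $\scal\geq n(n-1)$ in
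which the boundary components $\partial_\pm V=M\times\{\pm1\}$ are at distance at
least $2\pi/n$. Embed $V$ in $Y=M\times\Sph^1$ and extend the metric arbitrarily.
The function $x=\dist_V(\,\cdot\,,\partial_-V)-\pi/n$ on $V$ equals $-\pi/n$ on
$\partial_-V$ and is at least $\pi/n$ on $\partial_+V$. Choose $\Lambda>0$ with
$\min_Y\kappa+\Lambda^2>0$, and then $0<r<n/2$ with $r\tan(r\pi/n)>\Lambda$. Set
$f=\min(r\tan(r|x|),\Lambda)$ on $\{|x|<\pi/n\}$ and $f=\Lambda$ on the rest of
$Y$. As in the proof of Theorem~\ref{thm:flat}, $f$ is Lipschitz and satisfies
\eqref{eq:potential}. Form the bundles \eqref{eq:pair} from the pullback of
$\mathcal L_M$ and the hypersurface $\partial_-V$. By Remark~\ref{rem:move} with
$Z=\{x=0\}$ and $\Omega=\{-\pi/n<x<0\}$, they are isomorphic over $\{f>0\}$.
Propositions~\ref{prop:vanishing} and~\ref{prop:twist} now force $\alpha(M)=0$.
\end{proof}

\subsection{Regions which are not centered at the hypersurface}

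In \cite[Theorem~3.1]{ZeidlerWidth}, the hypersurface is a regular level set
$M=x^{-1}(t_0)$ of a proper smooth $1$-Lipschitz function $x\colon W\to\R$, and
the bound $\scal\geq n(n-1)$ is assumed on $x^{-1}([t_1-d/2,t_1+d/2])$ for an
arbitrary $t_1$. The proof of Theorem~\ref{thm:flat} gives \eqref{eq:main} in
this setting as well. Take $\rho=|x-t_1|$, and choose $V$ so large that its
interior also contains the preimage of the closed interval between $t_0$ and
$t_1$. The zero set of $f$ is now $Z=x^{-1}(t_1)$. If $t_0\neq t_1$, apply
Remark~\ref{rem:move} with $\Omega$ the preimage of the open interval between
$t_0$ and $t_1$. The rest of the argument is unchanged.

\end{document}
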